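\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{bmm}{BMM Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\lra}{\leftrightarrows}
\newcommand{\Sparsify}{\textsc{Sparsify}}

\title{The Spanner Barrier in Directed Graphs:\\ Nearly Tight Time Bounds for Roundtrip Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that $mn^{1/k}$, the running time long sought for roundtrip spanners, cannot be improved by combinatorial algorithms. Under the combinatorial Boolean matrix multiplication conjecture, computing a roundtrip spanner with stretch below $2k+1$ and $\Ot(n^{1+1/k})$ edges in an $n$-vertex $m$-edge directed graph takes $mn^{1/k-o(1)}$ time. This holds for $k=2,3,4,6$, and for all $k\ge2$ under an explicit form of the Erd\H{o}s girth conjecture. In particular, the known $\Ot(m\sqrt n)$ time algorithms for $3$-roundtrip spanners and distance oracles are optimal. In undirected graphs, by contrast, spanners of the same quality can be built in linear time.

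Additionally, without the girth conjecture, we determine the dependence on density. For every constant $t$, sparsifying a graph with roundtrip stretch $t$, or approximating its girth within a factor $t$, requires $m(n^2/m)^{\Omega(1/t)}$ time, and we give an unconditional algorithm running in $\Ot(m(n^2/m)^{O(\log t/t)})$ time. We do not remove the remaining factor $\log t$. We show that doing so would yield either a weak form of Conlon's conjecture on tight cycles in hypergraphs, or a non-uniform combinatorial algorithm that detects triangles in truly subcubic time.
\end{abstract}

\section{Introduction}

A \emph{$t$-spanner} of a graph is a subgraph in which no distance grows by more than a factor $t$. Every undirected graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADDJS93}, and Baswana and Sen \cite{BS07} construct one with $O(kn^{1+1/k})$ edges in $O(km)$ time. Sparsification is therefore essentially free in undirected graphs. For instance, their \emph{girth}, the length of a shortest cycle, can be approximated within a constant factor in $\Ot(m+n^{1+\eps})$ time for any $\eps>0$ (see \cite{KRV26}).

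In directed graphs the corresponding objects preserve the \emph{roundtrip distance} $d(u\lra v)=d(u,v)+d(v,u)$ \cite{CW04}. Roundtrip spanners are as sparse as undirected ones: stretch $2k-1$ is possible with $\Ot(n^{1+1/k})$ edges \cite{RTZ08,CDG20}. Constructing them quickly has been much harder. After work of Pachocki et al.\ \cite{PRSTV18}, Chechik, Liu, Rotem and Sidford \cite{CLRS20} obtained stretch $O(k\log k)$ with $\Ot(n^{1+1/k})$ edges, and an $O(k\log k)$-approximation of the girth, in $\Ot(m^{1+1/k})$ time. For size $O(n^{3/2})$, stretch $4$ is known in $\Ot(n^2)$ time \cite{CL21} and stretch $3$ in $\Ot(m\sqrt n)$ time \cite{HJVX24}.

Chechik et al.\ asked whether stretch $O(k)$ is possible in $\Ot(mn^{1/k})$ time. They also asked for algorithms or conditional lower bounds deciding whether girth approximation can go below this running time, which they called the \emph{spanner barrier}. Harbuzova, Jin, Vassilevska Williams and Xu \cite{HJVX24} asked for the best construction time of roundtrip spanners with optimal stretch and size. To our knowledge, even a linear time construction had not been ruled out. These questions are the subject of this paper.

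\subsection{Our Results}

We write $\Ot(\cdot)$ to suppress factors polylogarithmic in $n$. Our lower bounds hold for unweighted graphs and allow randomization. They rest on the following standard conjecture, which is equivalent to its analogue for Boolean matrix multiplication \cite{VW10}; see \cite{AFKLM24} for a discussion.

\begin{bmm}
For no $\eps>0$ does a combinatorial algorithm detect a triangle in a $\nu$-vertex graph in $O(\nu^{3-\eps})$ time.
\end{bmm}

As usual, ``combinatorial'' is an informal term that excludes algebraic fast matrix multiplication. All the algorithms mentioned above are combinatorial. Our reductions only copy subgraphs and scan lists, so they apply under any reasonable reading of the term.

In Section~\ref{sec:lower} we prove that the exponent $1/k$ is necessary.

\begin{theorem}[Lower Bound for Optimal Roundtrip Spanners]\label{thm:tz}
Assume the BMM Conjecture. Let $k\in\{2,3,4,6\}$, $t<2k+1$ and $\eps>0$. No combinatorial algorithm running in $O(mn^{1/k-\eps})$ time on all directed graphs computes
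\begin{enumerate}
\item a $t$-roundtrip spanner with at most $n^{1+1/k+o(1)}$ edges, or
\item a roundtrip distance oracle with stretch $t$ and query time $O(n^{2/k-\eps})$.
\end{enumerate}
The same holds for all $k\ge2$ under the explicit girth conjecture of Section~\ref{sec:prelim}.
\end{theorem}

For $k=2$ this matches the $\Ot(m\sqrt n)$ time constructions of $3$-roundtrip spanners \cite{HJVX24} and of stretch $3$ oracles \cite{CL26}. In that case the proof gives a bound of $n^{2-o(1)}$ at every density $m=\Theta(n^\mu)$ with $3/2<\mu<2$. So the $4$-roundtrip spanner algorithm of \cite{CL21} is optimal at each of these densities.

Next we allow any constant stretch and any polynomial saving in size. The girth conjecture is not needed here.

\begin{theorem}[Lower Bound at Every Density]\label{thm:density}
Assume the BMM Conjecture. Fix an integer $t\ge3$, and reals $1\le\mu<2$ and $\eps>0$. On directed graphs with $m=\Theta(n^\mu)$, no combinatorial algorithm running in time
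\[ O\big(m\,(n^2/m)^{1/(2t)}\big) \]
computes a $t$-roundtrip spanner with $O(m^{1-\eps})$ edges, a roundtrip distance oracle with stretch $t$ and query time $n^{o(1)}$, or a $t$-approximation of the girth.
\end{theorem}

It follows that the algorithm of Baswana and Sen has no combinatorial counterpart in directed graphs, even in a very weak sense.

\begin{corollary}\label{cor:linear}
Assume the BMM Conjecture. For all $t\ge1$ and $\eps>0$ there is an $\eta>0$ such that no combinatorial algorithm running in $O(m^{1+\eta}+n^{2-\eps})$ time computes a $t$-roundtrip spanner with $O(n^{2-\eps})$ edges, or a $t$-approximation of the girth.
\end{corollary}

In Section~\ref{sec:upper} we show that $n^2/m$, rather than $n$, is indeed the right base for the overhead.

\begin{theorem}[Density-Sensitive Roundtrip Spanners]\label{thm:upper}
Let $k\ge2$ be an integer and let $G$ be a directed graph with $m\ge n$ edges and lengths in $\{0,\dots,W\}$, where $W\ge1$. In expected time $\Ot(m(n^2/m)^{1/k}\log(nW))$, a combinatorial algorithm computes an $O(k\log k)$-roundtrip spanner with $\Ot(n^{1+1/k}\log(nW))$ edges and an $O(k\log k)$-approximation of the girth.
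\end{theorem}

Thus for stretch $t$ the exponent of $n^2/m$ lies between $\Omega(1/t)$ and $O(\log t/t)$. We were not able to close this gap, and the first question of \cite{CLRS20} remains open. In Section~\ref{sec:tight} we identify an obstacle.

A \emph{closed tight walk} of length $L$ in an $r$-partite $r$-uniform hypergraph is a cyclic sequence $x_0,\dots,x_{L-1}$, with $r\mid L$ and $x_j$ in part $j \bmod r$, such that any $r$ consecutive terms form an edge and $x_j\ne x_{j+r}$ for all $j$.

\begin{theorem}[Roundtrip Spanners and Tight Walks]\label{thm:tight}
Fix integers $k>r\ge2$, and reals $t\ge1$ and $r/k<\alpha\le1$. Suppose that for all large $p$ some $r$-partite $r$-uniform hypergraph with parts of size $p$ has at least $p^{r-1+\alpha}$ edges and no closed tight walk of length at most $tr$. Suppose also that a combinatorial $\Ot(mn^{1/k})$ time algorithm computes a $t$-approximation of the girth, or a $t$-roundtrip spanner with $\Ot(n^{1+1/k})$ edges. Then the BMM Conjecture fails for algorithms that receive advice depending only on the input size.
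\end{theorem}

\subsection{Comparison to previous work}

The closest lower bounds for directed graphs concern small stretch. Dalirrooyfard and Vassilevska Williams \cite{DV20} showed that approximating the girth below factor $2$ needs $m^{2-o(1)}$ time under the $k$-Cycle Hypothesis. Chechik and Lifshitz \cite{CL26} reduced Boolean matrix multiplication to approximating all roundtrip distances below factor $3$. Theorems~\ref{thm:tz} and~\ref{thm:density} reach every constant factor, and they apply to the construction of the spanner itself.

For undirected distance oracles, lower bounds of the form $m^{1+\Omega(1/t)}$ were obtained by removing short cycles from hard instances \cite{ABKZ22,ABF23,JX23}. They assume the 3SUM or APSP hypothesis, and both have since been refuted by algebraic methods \cite{AV26}. As far as we know, the BMM Conjecture remains open. Our reduction removes no cycles from its input. It uses edge directions in an essential way, as it must in view of \cite{BS07}.

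Several ingredients are borrowed. Graphs of high girth underlie the classical size lower bounds for spanners and oracles \cite{ADDJS93,TZ05}. Placing pieces of a hard problem on the edges of an extremal graph is familiar from distributed cycle detection \cite{DKO14}, and cutting a triangle instance into blocks is from \cite{VW10}. Theorem~\ref{thm:upper} refines the algorithm of \cite{CLRS20}, whose similarity test and overlapping ball growing we reuse. We combine these with a gradual reduction of degrees in the spirit of \cite{CL21}.

\subsection{Overview of Approach}

\paragraph{Overview of the lower bounds.}
Consider a tripartite graph with parts $A,B,C$. Identify $C$ with the edge set of a graph $\Gamma$ of degree $q$ and girth $g$. At each vertex of $\Gamma$ we put a copy of the edges between $A$ and $B$, directed from $A$ to $B$. A walk that arrives along $c\in C$ may step to a neighbor of $c$ in $A$, cross to $B$, and leave along any $c'$ adjacent to the vertex it has reached.

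Such a walk can turn back along $c$ exactly when $c$ lies in a triangle. In that case it can turn at both ends of $c$, which gives a cycle of length $6$. Without triangles, every walk is non-backtracking in $\Gamma$, so all cycles are long. For the same reason, a spanner of small stretch must keep at least one turn if any exists, and in a sparse spanner we can afford to look for it. Each copy of the $A$--$B$ edges serves $q$ elements of $C$. Hence the directed graph is $q$ times smaller than the number of triples it tests, and this factor $q$ is the overhead in our bounds.

\paragraph{Overview of the algorithm.}
The overhead $n^{1/k}$ in \cite{CLRS20} arises because a ball may grow from one vertex to $n$ vertices. When out-degrees are at most $\Delta$, we grow balls only around vertices that still have more than $\Delta/2$ useful out-edges. These balls start at size $\Delta/2$, so the overhead is $(n/\Delta)^{1/k}$. When no such vertex remains, we halve $\Delta$.

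\section{Preliminaries}\label{sec:prelim}

Directed graphs have no loops or parallel edges. We write $d_G(u,v)$ for the distance from $u$ to $v$, and $G[U]$ for the subgraph induced by $U$.

\begin{definition}[Roundtrip Spanners and Oracles]
A subgraph $H\subseteq G$ is a \emph{$t$-roundtrip spanner} if $d_H(u\lra v)\le t\cdot d_G(u\lra v)$ for all $u,v$. A \emph{roundtrip distance oracle with stretch $t$} is a data structure that answers a query $(u,v)$ with a value between $d_G(u\lra v)$ and $t\cdot d_G(u\lra v)$.
\end{definition}

Likewise, a $t$-approximation of the girth is a value between the girth and $t$ times the girth.

\begin{definition}[High-Girth Families]
An \emph{$(\ell,g)$-family} contains, for every power of two $q$, a bipartite undirected graph with girth at least $g$, with $O(q^\ell)$ vertices, $\Theta(q^{\ell+1})$ edges and maximum degree $O(q)$, that can be constructed in $q^{O(1)}$ time.
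\end{definition}

We use two known facts. First, $(\ell,2\ell+2)$-families exist for $\ell=1,2,3,5$. They are the complete bipartite graphs and the incidence graphs of projective planes, generalized quadrangles and generalized hexagons (see \cite{Ben66}). By the \emph{explicit girth conjecture} we mean that such families exist for all $\ell\ge1$. Second, for every odd $\ell\ge3$ and prime power $q$, Lazebnik and Ustimenko \cite{LU95} give an explicit $q$-regular bipartite graph with $2q^\ell$ vertices and girth at least $\ell+5$. This is an $(\ell,\ell+5)$-family.

\section{Lower Bounds from Non-Backtracking Walks}\label{sec:lower}

In this section we prove the following general statement, from which Theorems~\ref{thm:tz} and~\ref{thm:density} follow by a choice of parameters.

\begin{theorem}[General Lower Bound]\label{thm:general}
Assume the BMM Conjecture and suppose that an $(\ell,g)$-family exists. Let $1\le\mu<2$, $\eps>0$ and
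\[ \theta=\min\Big\{\frac{2-\mu}{\ell},\ \frac{\mu}{\ell+2}\Big\}. \]
On unweighted directed graphs with $m=\Theta(n^\mu)$, no combinatorial algorithm running in $O(mn^{\theta-\eps})$ time computes any of the following:
\begin{enumerate}
\item[(a)] a $t$-roundtrip spanner with $t<g+1$ and $O(m^{1-\eps})$ edges;
\item[(b)] a roundtrip distance oracle with stretch $t<g+1$ and query time $O(n^{2\theta-\eps})$;
\item[(c)] a $t$-approximation of the girth with $t<g/2$.
\end{enumerate}
\end{theorem}

We describe the construction in Section~\ref{sec:construction}, analyze it in Section~\ref{sec:loweranalysis}, and derive the theorems of the introduction in Section~\ref{sec:lowerappl}.

\subsection{Main Construction}\label{sec:construction}

We work in slightly greater generality than this section needs, so that we can reuse the construction in Section~\ref{sec:tight}.

\begin{definition}[Switching Systems]
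An \emph{$r$-system}, where $r\ge2$, is a finite set $C$ with a partition $P_i$ of $C$ for each $i\in\mathbb Z_r$. Its \emph{cells} are the classes of these partitions, and cells of different partitions are regarded as distinct. A \emph{port} is a pair $(c,i)\in C\times\mathbb Z_r$. A \emph{switch} is a step from $(c,i)$ to $(c',i+1)$ where $c\ne c'$ and $c,c'$ lie in the same cell of $P_i$. A \emph{switching walk} is a sequence of consecutive switches.
\end{definition}

Fix an $r$-system on $C$ with $N$ cells, each of size at most $D$. Let $T$ be a tripartite graph with parts $A,B,C$ and $|A|=|B|=s$, given by its adjacency matrix. We define an unweighted directed graph $G_T$. Its vertices are the ports, together with a copy $a_z$ of each $a\in A$ and a copy $b_z$ of each $b\in B$ for every cell $z$. For each $i$ and each cell $z\in P_i$, it has the edges
\begin{align*}
(c,i)&\to a_z &&\text{for } c\in z,\ ca\in E(T),\\
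a_z&\to b_z &&\text{for } ab\in E(T),\\
b_z&\to (c,i+1) &&\text{for } c\in z,\ bc\in E(T).
\end{align*}
Thus
\begin{equation}\label{eq:size}
|V(G_T)|=r|C|+2sN,\qquad |E(G_T)|\le 2r|C|s+Ns^2,
\end{equation}
and $G_T$ can be built in $O(r|C|s+Ns^2)$ time. A \emph{turn} is a path $(c,i)\to a_z\to b_z\to(c,i+1)$ with the same $c$ at both ends.

\begin{lemma}\label{lem:turn}
Let $H$ be any subgraph of $G_T$.
\begin{enumerate}
\item If $c$ lies in a triangle of $T$, then the $r$ ports of $c$ lie on a cycle of length $3r$ in $G_T$.
\item If $H$ contains a turn, then $T$ contains a triangle, and we can find one in $O(D|E(H)|)$ time.
\item If $H$ contains no turn, then each walk in $H$ from a port to a port has length $3j$ for some $j$, and the ports on it form a switching walk with $j$ switches.
\end{enumerate}
Moreover, every cycle of $G_T$ contains a port.
\end{lemma}

\begin{proof}
Let $abc$ be a triangle. For each $i$, let $z$ be the cell of $P_i$ containing $c$. Then $(c,i)\to a_z\to b_z\to(c,i+1)$ is a path, and these $r$ paths form the cycle in the first claim.

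Conversely, the three edges of a turn come from edges $ca$, $ab$ and $bc$ of $T$. To find a triangle, go through the edges $a_z\to b_z$ of $H$, and test for each of the at most $D$ elements $c\in z$ whether $abc$ is a triangle. This proves the second claim.

Every walk in $G_T$ visits ports, copies of $A$ and copies of $B$ in this cyclic order, which gives the last sentence of the lemma. Consecutive ports on a walk have the form $(c,i)$ and $(c',i+1)$, with $c,c'$ in a common cell of $P_i$. If $c=c'$, then the three edges between them are a turn. This proves the third claim.
\end{proof}

\subsection{Analysis and proof of Theorem~\ref{thm:general}}\label{sec:loweranalysis}

A bipartite graph $\Gamma$ with sides $Z_0,Z_1$ defines a $2$-system. Its ground set is $C=E(\Gamma)$, and $P_i$ groups the edges by their endpoint in $Z_i$. The next lemma is the source of the gap in stretch.

\begin{lemma}\label{lem:gap}
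Consider the $2$-system of a bipartite graph $\Gamma$ of girth at least $g$, and let $H\subseteq G_T$ contain no turn. Then $H$ has girth at least $3g$, and
\[ d_H\big((c,0)\lra(c,1)\big)\ge6(g+1)\qquad\text{for every } c\in C. \]
\end{lemma}

\begin{proof}
View the port $(c,i)$ as the edge $c$ oriented towards its endpoint in $Z_i$. A switch replaces an oriented edge by a different edge that leaves its head. So the ports of a switching walk are the consecutive edges of a non-backtracking walk in $\Gamma$. A nonempty non-backtracking walk that ends at its starting vertex cannot lie in a forest, and therefore has at least $g$ edges. With Lemma~\ref{lem:turn}, this shows that every cycle of $H$ has length at least $3g$.

Now take a walk in $H$ of length $3j$ from $(c,i)$ to $(c,i+1)$, and let $e_0,\dots,e_j$ be its ports, viewed as oriented edges. Then $e_j$ is the reverse of $e_0$, so $j\ge2$. The edges $e_1,\dots,e_{j-1}$ form a nonempty non-backtracking walk from the head of $e_0$ back to that vertex. Hence $j-1\ge g$. Each of the two directions therefore costs at least $3(g+1)$.
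\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that such an algorithm exists. We may assume $\eps\le\theta$. We show how to detect a triangle in a $\nu$-vertex graph. Taking three copies of the vertex set, we may assume that the graph is tripartite with parts of size $\nu$.

\paragraph{Choice of parameters.}
Let $n=\lfloor\nu^\gamma\rfloor$ for a small constant $\gamma>0$. Let $q$ be the power of two with $n^\theta/2<q\le n^\theta$, and let $s=\lceil n^{(\mu-\ell\theta)/2}\rceil$. The inequality $\theta\le\mu/(\ell+2)$ gives $q\le s$, and $\theta\le(2-\mu)/\ell$ gives $q^\ell s=O(n)$. Also $q^\ell s^2=\Theta(n^\mu)$.

Let $\Gamma$ be the member of the family for this $q$. We take $\gamma$ small enough that $s$ and $|E(\Gamma)|$ are at most $\nu$ and that $\Gamma$ is constructed in $O(\nu)$ time.

Cut the first two parts into blocks of size $s$ and the third into blocks of size $|E(\Gamma)|$, filling up with isolated vertices. Every triangle lies in the graph $T$ induced by some triple of blocks. The number of triples is
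\begin{equation}\label{eq:blocks}
O\Big(\frac{\nu^3}{s^2q^{\ell+1}}\Big)=O\big(\nu^3/n^{\mu+\theta}\big).
\end{equation}
For each triple, identify its third block with $E(\Gamma)$ and build $G_T$. Here $N=O(q^\ell)$ and $D=O(q)$. By \eqref{eq:size} and $q\le s$, the graph $G_T$ has $O(n)$ vertices and $O(n^\mu)$ edges. Add a disjoint acyclic graph to bring these numbers to $\Theta(n)$ and $\Theta(n^\mu)$, and run the algorithm.

\paragraph{Deciding one triple.}
In case (a), apply the search of Lemma~\ref{lem:turn} to the part $H$ of the spanner inside $G_T$. The search only reports true triangles. Suppose that some $c$ lies in a triangle. Then $(c,0)$ and $(c,1)$ have roundtrip distance at most $6$ in $G_T$, and hence less than $6(g+1)$ in $H$. By Lemma~\ref{lem:gap}, $H$ contains a turn, so the search succeeds. It takes $O(q\,n^{\mu(1-\eps)})=O(n^{\mu+\theta-\eps})$ time.

In case (b), query the pair $(c,0),(c,1)$ for every $c$. If $T$ has a triangle, some answer is at most $6t<6(g+1)$. Otherwise $G_T$ has no turn, and all answers are at least $6(g+1)$. The queries take $O(n^{(\ell+1)\theta+2\theta-\eps})=O(n^{\mu+\theta-\eps})$ time, because $(\ell+2)\theta\le\mu$.

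In case (c), the estimate is at most $6t<3g$ if $T$ has a triangle, and at least $3g$ otherwise.

\paragraph{Total time.}
Each triple costs $O(n^\mu+n^{\mu+\theta-\eps})=O(n^{\mu+\theta-\eps})$. If the algorithm is randomized, we stop any run that exceeds a large constant times its time or size bound. We then repeat $O(\log\nu)$ times, taking majorities in cases (b) and (c). By \eqref{eq:blocks}, the total time is $O(\nu^{3-\gamma\eps}\log\nu)$, contradicting the BMM Conjecture.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:tz} and~\ref{thm:density}}\label{sec:lowerappl}

\begin{proof}[Proof of Theorem~\ref{thm:tz}]
Use a family with $\ell=k-1$ and $g=2k$. For oracles take $\mu=1+1/k$, which gives $\theta=1/k$, and apply Theorem~\ref{thm:general}(b).

For spanners take $\mu=1+1/k+\eta$, where $0<\eta<\min\{\eps/2,\,1-1/k\}$. Then $\theta=1/k-\eta/(k-1)\ge1/k-\eps/2$. At this density the running time is $O(mn^{\theta-\eps/2})$, and the size is $n^{1+1/k+o(1)}=O(m^{1-\eta/3})$. Apply Theorem~\ref{thm:general}(a) with $\eta/3$ in place of $\eps$.
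\end{proof}

For $k=2$ and $3/2<\mu<2$ we have $\theta=2-\mu$. This gives the bound $n^{2-o(1)}$ stated after Theorem~\ref{thm:tz}.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Use the family of \cite{LU95} with $\ell=2t-3$ and $g=2t+2$, so that $t<g/2$. Since $\mu\ge2-\mu$, we have
\[ \theta\ge\frac{2-\mu}{2t-1}>\frac{2-\mu}{2t}. \]
Hence $(n^2/m)^{1/(2t)}=O(n^{\theta-\eps'})$ for some $0<\eps'\le\min\{\eps,\theta\}$, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
We may assume that $\eps<1$ and that $t\ge3$ is an integer. Take $\mu=2-\eps/2$ and $\eta=\eps/(8t)$. When $m=\Theta(n^\mu)$, we have $n^{2-\eps}=O(m^{1-\eps/4})$ and $m^\eta=O((n^2/m)^{1/(2t)})$. Now apply Theorem~\ref{thm:density}.
\end{proof}

\section{An $O(k\log k)$-Roundtrip Spanner in $\Ot(m(n^2/m)^{1/k})$ Time}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We may assume that $n$ is large and that $k\le\log_2n$, since larger $k$ improves the size and time by only a constant factor. Put $K=1+\lceil2k\ln k\rceil$, so that $(1+1/k)^{K-1}\ge k$.

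Fix a scale $R\ge0$. We call a closed walk \emph{short} if it has at least one edge and length at most $R$. The algorithm is recursive. Within a call, $G$ is the current graph, $N=|V(G)|$ and $d=d_G$. The number $n$ always refers to the top level.

\subsection{Main Algorithm}

We begin with a version of the similarity test of \cite{CLRS20}. We include a proof because we need it at a variable strength $x$.

\begin{lemma}\label{lem:filter}
Given $x\ge2$, in $\Ot(x(N+|E(G)|))$ time we can compute a set $S_0$ of $O(x\log n)$ vertices, the set
\[ U=\{v: d(v\lra s)>4KR\text{ for all }s\in S_0\}, \]
and for each $v\in U$ a set $Q(v)$ of $O(\log n)$ vertices $w$ with $d(v,w)\le KR$. We also obtain shortest path trees to and from every vertex of $S_0$ and of every $Q(v)$. With probability at least $1-2n^{-9}$, for all $v\in U$ the set
\[ X(v)=\{u\in U: d(v,u)\le KR\text{ and }d(u,w)\le2KR\text{ for all }w\in Q(v)\} \]
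has at most $N/x$ elements.
\end{lemma}

\begin{proof}
Let $S_0$ consist of $\lceil20x\ln n\rceil$ independent uniform vertices. For $1\le i\le M=\lceil90\ln n\rceil$, let $S_i$ be a sequence of $\lceil x\rceil$ independent uniform vertices. Run Dijkstra's algorithm to and from every sampled vertex.

For $v\in U$, put $X_0=\{u\in U:d(v,u)\le KR\}$. In round $i$, let $w$ be the first term of $S_i$ that lies in $X_{i-1}$. Add $w$ to $Q(v)$ and put $X_i=\{u\in X_{i-1}:d(u,w)\le2KR\}$. If there is no such term, put $X_i=X_{i-1}$. Then $X_M=X(v)$. The sets $X_i$ are not stored. Whether a sampled vertex belongs to one of them is decided in $O(\log n)$ time from the computed distances, which gives the time bound.

A fixed set of more than $N/(2x)$ vertices is missed by $S_0$ with probability at most $n^{-10}$. So with probability at least $1-n^{-9}$, each $u\in U$ has at most $N/(2x)$ vertices within roundtrip distance $4KR$. Fix such an $S_0$.

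Suppose that $h=|X_{i-1}|>N/x$. Let $a$ be the number of ordered pairs $(u,w)\in X_{i-1}^2$ with $d(u,w)\le2KR$. Let $b$ be the number of these that also have $d(w,u)\le2KR$. Then $2a-b\le h^2$ and $b\le hN/(2x)\le h^2/2$, so $a\le3h^2/4$. The sequence $S_i$ meets $X_{i-1}$ with probability at least $1/2$, and in that case $w$ is uniform in $X_{i-1}$. The conditional expectation of $|X_i|$ is therefore at most $7h/8$.

Let $Y_i=|X_i|$ if $|X_i|>N/x$, and $Y_i=0$ otherwise. We have shown that $\mathbb E[Y_M]\le(7/8)^MN\le n^{-10}$. As $Y_M$ is an integer, it is nonzero with probability at most $n^{-10}$. A union bound over $v$ completes the proof.
\end{proof}

The algorithm maintains a shrinking subgraph $G'\subseteq G[U]$. For $v\in V(G')$ and $1\le j\le K$, let $G'_j(v)$ be the subgraph of $G'$ induced by the vertices $u$ with $d(u,w)\le(K+j)R$ for all $w\in Q(v)$. It contains $v$. Define
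\[ F_j(v)=\{u: d_{G'_j(v)}(v,u)\le jR\}. \]
These sets increase with $j$, contain $v$, and are contained in $X(v)$. If $G$ has out-degree at most $\Delta$, then Dijkstra's algorithm computes $F_j(v)$ in $\Ot(\Delta|F_j(v)|)$ time, since each vertex it meets is tested in $O(\log n)$ time.

\begin{algorithm}[ht]
\caption{$\Sparsify(G,\Delta)$. The input has out-degree at most $\Delta$. The output is a set of edges that serves every short closed walk of $G$.}\label{alg:sparsify}
\begin{algorithmic}[1]
\If{$G$ has no edges} \Return $\emptyset$ \EndIf
\State $N\gets|V(G)|$ and $x\gets\max\{2,(2N/\Delta)^{1/k}\}$.
\State Compute $S_0$, $U$ and the sets $Q(v)$ by Lemma~\ref{lem:filter}.
\State $H\gets$ the edges of the shortest path trees to and from the vertices of $S_0$.
\State $G'\gets G[U]$, without the edges $(v,u)$ that are longer than $R$ or have $d(u,w)>(K+1)R$ for some $w\in Q(v)$.\label{line:prune}
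\For{$v\in U$}
\If{$v$ is still in $G'$ and has more than $\Delta/2$ out-edges in $G'$}
\State Compute $F_1(v),F_2(v),\dots$ up to the first $j$ with $|F_{j+1}(v)|^{1+1/k}\le|F_j(v)|\,N^{1/k}$.\label{line:cut}
\State As soon as one of these sets has more than $N/x$ vertices, \textbf{abort} the whole run.
\State $H\gets H\cup\Sparsify(G'[F_{j+1}(v)],\Delta)$.\label{line:rec}
\State Delete $F_j(v)$ from $G'$.
\EndIf
\EndFor
\State \Return $H\cup\Sparsify(G',\Delta/2)$.\label{line:rest}
\end{algorithmic}
\end{algorithm}

\paragraph{Explanation of Algorithm~\ref{alg:sparsify}.}
The trees take care of walks that pass near $S_0$. The loop cuts out a ball around each vertex whose degree is still high, and recurses on a slightly larger ball. Every such $v$ is deleted and degrees never increase. So the graph in line~\ref{line:rest} has out-degree at most $\Delta/2$.

\subsection{Analysis}

We first show that a cut is always found in time.

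\begin{lemma}\label{lem:cut}
Unless the run aborts, line~\ref{line:cut} stops at some $j\le K-1$, and $|F_j(v)|>\Delta/2$.
\end{lemma}

\begin{proof}
By line~\ref{line:prune}, every out-neighbor of $v$ in $G'$ belongs to $F_1(v)$. So $|F_1(v)|>\Delta/2$. Write $\lambda_j=\ln(N/|F_j(v)|)$. Then $\lambda_1<\ln(2N/\Delta)\le k\ln x$.

The condition in line~\ref{line:cut} fails at $j$ exactly when $\lambda_j>(1+1/k)\lambda_{j+1}$. If it fails for all $j\le K-1$ and the run does not abort, then $\lambda_1>(1+1/k)^{K-1}\lambda_K\ge k\ln x$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:stretch}
Suppose that $\Sparsify(G,\Delta)$ returns $H$, and let $Z$ be a short closed walk in $G$. Then $d_H(u\lra u')\le(8K+2)R$ for all $u,u'$ on $Z$.
\end{lemma}

\begin{proof}
We use induction on the recursion tree. If $Z$ has a vertex outside $U$, then some $s\in S_0$ is within roundtrip distance $(4K+1)R$ of every vertex of $Z$. The two trees of $s$ give the claim.

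Otherwise $Z$ survives line~\ref{line:prune}, because an edge $(v,u)$ of $Z$ has $d(u,w)\le d(u,v)+d(v,w)\le(K+1)R$ for all $w\in Q(v)$. If no vertex of $Z$ is ever deleted, then $Z$ is passed to line~\ref{line:rest}.

In the remaining case, consider the first deleted set $F_j(v)$ that contains a vertex $y$ of $Z$. Just before this deletion, $Z$ lies in $G'$. Every $u$ on $Z$ has $d(u,w)\le R+d(y,w)\le(K+j+1)R$ for all $w\in Q(v)$. So $Z$ lies in $G'_{j+1}(v)$. Following $Z$ from $y$ shows that all its vertices belong to $F_{j+1}(v)$. Hence $Z$ is passed to line~\ref{line:rec}.
\end{proof}

\begin{lemma}\label{lem:cost}
On an $n$-vertex graph, $\Sparsify(G,\Delta_0)$ with $1\le\Delta_0=O(n)$ runs in $\Ot(n^{1+1/k}\Delta_0^{1-1/k})$ time, outputs $\Ot(n^{1+1/k})$ edges, and aborts with probability $o(1)$.
\end{lemma}

\begin{proof}
Consider one call. Its children in line~\ref{line:rec} have at most $N/x\le N/2$ vertices, and its child in line~\ref{line:rest} has $\Delta$ halved. A call with $\Delta<1$ has no edges. So the recursion has depth $O(\log n)$.

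Let $N'$ be the number of vertices left in line~\ref{line:rest}. The deleted sets are disjoint. Summing over the cuts of this call, line~\ref{line:cut} gives
\begin{equation}\label{eq:potential}
\sum|F_{j+1}(v)|^{1+1/k}+(N')^{1+1/k}\le N^{1/k}\Big(\sum|F_j(v)|+N'\Big)\le N^{1+1/k}.
\end{equation}
Hence at each depth the sum of $N^{1+1/k}$ over all calls is at most $n^{1+1/k}$.

In particular, there are $O(n^2\log n)$ calls on nonempty graphs. A call can abort only if some $X(v)$ has more than $N/x$ elements. So Lemma~\ref{lem:filter} bounds the probability of an abort by $o(1)$. A call with edges has $\Delta\ge1$ and $x\le2N^{1/k}$, and it adds $O(xN\log n)=O(N^{1+1/k}\log n)$ edges. This gives the bound on the size.

It remains to show that such a call spends $\Ot(N^{1+1/k}\Delta^{1-1/k})$ time outside its children. Everything except the ball growing takes $\Ot(xN\min\{N,\Delta\})$ time. This is within the bound, since $x\le2(N/\Delta)^{1/k}$ if $\Delta\le N$, and $x=2$ otherwise. The ball growing takes $\Ot(K\Delta\sum|F_{j+1}(v)|)$ time, and $K=\Ot(1)$. By Lemma~\ref{lem:cut} and \eqref{eq:potential},
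\[ \sum|F_{j+1}(v)|\le(2/\Delta)^{1/k}\sum|F_{j+1}(v)|^{1+1/k}\le2N^{1+1/k}\Delta^{-1/k}. \]
An aborted attempt to cut costs a further $\Ot(N\min\{N,\Delta\})$, and happens at most once.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
First we bound the out-degrees, as in \cite{CLRS20}. Replace each vertex by a directed path of zero-length edges. Its in-edges enter the first vertex of the path, and each vertex of the path carries at most $\lceil m/n\rceil$ of its out-edges. The new graph has at most $2n$ vertices and out-degree at most $\Delta_0=\lceil m/n\rceil+1$. It has the same girth, and the same distances between the first vertices of the paths. Contracting the paths turns any subgraph into a subgraph of $G$, without increasing its size or these distances.

Run $\Sparsify$ with $\Delta_0$ for $R=0$ and for each power of two $R\le4nW$, restarting any run that aborts. Output the union of the results. Every finite roundtrip distance $\rho$ satisfies $\rho\le R\le2\rho$ for one of these scales. By Lemma~\ref{lem:stretch}, the stretch is at most $16K+4=O(k\log k)$. Since $n^{1+1/k}\Delta_0^{1-1/k}=O(m(n^2/m)^{1/k})$, Lemma~\ref{lem:cost} gives the size and the expected time.

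For the girth, each call also records the shortest cycle through each $s\in S_0$, which takes linear time given the distances to $s$. Consider a shortest cycle of the graph, and a scale $R$ between its length and twice its length. By the proof of Lemma~\ref{lem:stretch}, the cycle eventually reaches a call in which it has a vertex outside $U$. That call records a cycle of length at most $(4K+1)R$. We return the least length recorded.
\end{proof}

\section{The Factor $\log k$ and Tight Walks in Hypergraphs}\label{sec:tight}

In this section we prove Theorem~\ref{thm:tight}. The construction of Section~\ref{sec:construction} turns any $r$-system with large cells and no short closed switching walk into a hard instance. For $r=2$ the Moore bound limits the strength of such systems. For $r\ge3$ we know of no equally strong limit.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We detect a triangle in a tripartite graph with parts of size $\nu$. Let $p=\lfloor\nu^{1/r}\rfloor$, $s=\lceil p^\alpha\rceil$ and $\beta=\alpha-r/k>0$. The advice is a set $C$ of exactly $\lceil p^{r-1+\alpha}\rceil\le\nu$ edges of the given hypergraph.

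Define $P_i$ by grouping the members of $C$ that agree outside part $i$. Split each group into as few cells of size at most $s$ as possible. The number of cells is $N\le r(p^{r-1}+|C|/s)=O(p^{r-1})$. A switch from $(c,i)$ replaces the vertex of $c$ in part $i$ by a different vertex and keeps the others. So a closed switching walk with $L\ge1$ switches gives a closed tight walk of length $L$, and hence $L>tr$. By Lemma~\ref{lem:turn}, every subgraph of $G_T$ without a turn has girth greater than $3tr$.

Cut the input into $O(\nu^3/(s^2|C|))$ triples of blocks of sizes $s$, $s$ and $|C|$. By \eqref{eq:size}, each graph $G_T$ has $n=O(p^{r-1+\alpha})$ vertices and $m=O(p^{r-1+2\alpha})$ edges. Since $n^{1/k}=O(p^{r/k})$, the algorithm takes $\Ot(s^2|C|p^{-\beta})$ time on it.

If $T$ has a triangle, then $G_T$ has a cycle of length $3r$ through two distinct ports. So a $t$-approximation of the girth is at most $3tr$ if and only if $T$ has a triangle. Similarly, if $T$ has a triangle, then a $t$-roundtrip spanner has girth at most $3tr$ and must contain a turn. The search of Lemma~\ref{lem:turn} then finds a triangle in $\Ot(s\,n^{1+1/k})=\Ot(s^2|C|p^{-\beta})$ time.

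With randomness handled as in Section~\ref{sec:loweranalysis}, the total time is $\Ot(\nu^{3-\beta/r})$.
\end{proof}

Suppose that the first question of \cite{CLRS20} has a combinatorial solution, with stretch $t=ck$ for a constant $c$. Under the non-uniform BMM Conjecture, Theorem~\ref{thm:tight} then excludes closed-tight-walk-free families with $\alpha>r/k$. Writing $L=ckr$ for the largest forbidden length, this is the bound $\alpha\le cr^2/L$.

Conlon conjectured that for $r\mid L$, every $r$-uniform hypergraph on $p$ vertices with no tight cycle of length $L$ has $O(p^{r-1+c(r)/L})$ edges (see \cite{ST22,Let23}). The bound above has the same form. It is weaker, because walks may repeat vertices and all lengths up to $L$ are forbidden. We do not know how to prove even this version for $r\ge3$.

\section{Conclusion and Open Problems}

In this paper we showed that, for combinatorial algorithms and under the BMM Conjecture, sparsifying a directed graph carries a polynomial overhead that sparsifying an undirected graph does not. The bound is tight for stretch $3$. For general stretch $t$, the exponent of the overhead is now known up to a factor $O(\log t)$.

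The main open problem is to remove this factor or to show that it is needed. By Theorem~\ref{thm:tight}, a natural first step is to decide whether every $3$-partite $3$-uniform hypergraph with parts of size $p$ and $p^{2+\alpha}$ edges has a closed tight walk of length $O(1/\alpha)$.

A second problem is to match Theorem~\ref{thm:tz} exactly for some $k\ge3$. The first case asks for a roundtrip spanner with stretch below $7$ and $\Ot(n^{4/3})$ edges in $\Ot(mn^{1/3})$ time.

Finally, our lower bounds say nothing about algebraic algorithms, and fast matrix multiplication does speed up the instances we construct. Lemma~\ref{lem:turn} holds equally when the graph between $A$ and $B$ is sparse. It would be interesting to base the hardness of such sparse unbalanced instances on an assumption that covers all algorithms.

\end{document}
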